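# Coexistence without Attractors: Power Laws for Extinction Times and Limits of Quasi-Stationary Distributions in Chaotic Population Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Markov chains that describe interacting populations of size of order $N$, are subject to demographic noise only, and are absorbed when a species dies out. The known results on long coexistence for such chains require an attractor of the mean dynamics in the interior of the orthant, and give extinction times that are exponential in $N$. We show that chaos produces another regime, on an open set of models. There is no interior attractor, yet the quasi-stationary distributions (QSD) are tight in the interior and the extinction time is a power of $N$.

For partially hyperbolic mean dynamics and any number of species, we prove that the invasion criterion need only be tested on the Gibbs $u$-states of the boundary. It then implies that the extinction time is at least polynomial and that the limit points of the QSD are interior Gibbs $u$-states. When the boundary communities are accessible hyperbolic attractors, the extinction time is $N^{\kappa+o(1)}$. The exponent $\kappa$ is given by a variational formula in entropy, Lyapunov exponents and invasion rates.

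## 1. Introduction

A finite community in a bounded habitat eventually loses a species. Coexistence in a stochastic model therefore means that the first extinction takes a long time when the system size $N$ is large, and that all species are abundant in the meantime. The second property is expressed through the QSD $\mu_N$. One would like to decide both questions from the deterministic mean dynamics.

Faure and Schreiber [7] treated two cases for discrete time models. If there is an interior attractor, then under a finiteness condition the extinction time is exponential in $N$ and the limit points of $\mu_N$ are carried by interior attractors. If the boundary is a global attractor, the limit points are carried by the boundary. Budhiraja, Fraiman and Waterbury [5] extended the first result to flows in the unbounded orthant, assuming that each species grows whenever it is rare. The usual way to produce an interior attractor is the permanence criterion of Hofbauer and Schreiber [9, 18]. It asks that every invariant measure on the boundary can be invaded by a missing species.

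These results leave out a case that arises naturally with chaotic communities. A chaotic attractor has many invariant measures, and ecologists compute the invasion rate only for the one that is observed, the Sinai–Ruelle–Bowen (SRB) measure [14]. This rate may be positive while the rate along some unstable periodic orbit is negative. Then permanence fails and there need not be an interior attractor, although a rare species typically recovers. This paper treats that case.

Our first main result (Theorem 2.1) concerns any number of species and mean dynamics with a dominating expanding direction. Nothing is assumed about recurrence classes, or about hyperbolicity in the other directions. We show that it suffices to test the invasion criterion on the boundary measures that are absolutely continuous along the expanding direction. The extinction time is then at least a power of $N$, and the QSD are tight in the interior.

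Our second main result (Theorem 2.2) gives the exact power. Suppose that the community without species $i$ is a hyperbolic attractor, and that the boundary is accessible. Then the extinction time is $N^{\kappa+o(1)}$, where

$$\kappa=\min_i\ \inf\left\{\frac{\chi(\nu)-h(\nu)}{-\nu(g_i)}\ :\ \nu(g_i)<0\right\}.$$

Here $\nu$ runs over the invariant measures of the community without species $i$, $\chi$ is the sum of its positive Lyapunov exponents, $h$ is the entropy, and $\nu(g_i)$ is the invasion rate. Theorem 2.3 shows that $0<\kappa<\infty$ on open sets of models with three or more species.

Power laws are familiar for populations in a random environment. They were predicted by Lande [13] and proved in [10, 17], where the external noise is their cause. For deterministic chaotic systems, the role of the different invariant measures was explained in [1], and power laws for episodes of rarity were found in [8]. The closest rigorous result is due to Keller [11]. He obtained the corresponding zero of the pressure as a tail exponent, for noiseless skew products with concave fibers and no feedback on the base. For individual-based models, the invasion criterion has recently been justified for periodic residents [3].

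### 1.1. Approach and Proof Idea

The large deviation estimates of [5, 7] work at speed $N$ and cannot distinguish between powers of $N$. Here the noise plays another role. It spreads the state over a distance $N^{-1/2}$, and the dynamics stretches this to unit size in $O(\log N)$ steps. From then on the community imitates a measure $\nu$ for $n$ steps with probability about $e^{-n(\chi(\nu)-h(\nu))}$. Species $i$ is lost if this lasts for $n=\log N/|\nu(g_i)|$ steps.

To prove this we use logarithmic coordinates. There the chain is comparable, with a multiplicative error, to a composition of random smooth maps. The comparison remains useful down to populations of size $\sqrt{\log N}$. We then fix the random maps and follow the images of unstable disks, in the manner of Pesin and Sinai [16] and Dolgopyat [6]; see also [12]. The lower bound on the extinction time uses the function $\prod_i x_i^{-p_i}$ of persistence theory [2, 9]. The upper bound comes from a tree of disks that descend to the boundary.

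### 1.2. Organization

Section 2 states the results. Section 3 studies unstable disks, and Section 4 compares the chain with random maps. The three theorems are proved in Sections 5, 6 and 7.

### 1.3. Notation

Let $\Delta=[0,\infty)^d$, $\Delta^o=(0,\infty)^d$, $\partial\Delta=\Delta\setminus\Delta^o$ and $\Delta_N=\Delta\cap N^{-1}\mathbb Z^d$. Interiors are taken relative to $\Delta$. Products, exponentials, logarithms and integer parts of vectors are componentwise. We write $x^{-p}=\prod_i x_i^{-p_i}$ and $\nu(\psi)=\int\psi\,d\nu$. The standard basis is $e_1,\dots,e_d$, and $\mathrm{Gr}_k$ is the space of $k$-dimensional subspaces of $\mathbb R^d$. Positive constants $c,C$ may change from line to line and never depend on $N$.

## 2. Statement of results

### 2.1. The model

Let $g:\Delta\to\mathbb R^d$ be of class $C^2$, and put

$$F(x)=xe^{g(x)},\qquad S_n\psi=\sum_{j=0}^{n-1}\psi\circ F^j .$$

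We consider the nonlinear Poisson branching model, as in [7]. It is the Markov chain on $\Delta_N$ such that, given $X_n=x$, the variables $NX_{n+1,i}$ are independent and Poisson with means $NF_i(x)$. The *invasion rate* of species $i$ for an invariant measure $\nu$ is $\nu(g_i)$.

**Assumption 1.** $K\subset\Delta$ is the closure of a nonempty bounded open subset of $\Delta$, and $F(K)\subset\operatorname{int}K$.

Let $K^o=K\cap\Delta^o$, $K_i=K\cap\{x_i=0\}$, and

$$\tau=\min\{n\ge0:X_n\notin K^o\}.$$

By Chernoff's bound, the chain leaves $K$ with probability at most $Ce^{-cN}$ per step. So on subexponential time scales $\tau$ is the time of the first extinction.

All transitions within the finite set $K^o\cap\Delta_N$ have positive probability. Hence the chain killed at $\tau$ has a unique QSD $\mu_N$, and for some $\lambda_N\in(0,1)$,

$$\mathbf P_{\mu_N}(X_n\in\cdot\,,\ \tau>n)=\lambda_N^n\mu_N,\qquad \mathbf E_{\mu_N}\tau=(1-\lambda_N)^{-1}.$$

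We call the initial condition *diffuse* if $X_0=\lfloor N\zeta\rfloor/N$, where $\zeta$ has a density on $\operatorname{int}K$ that does not depend on $N$.

### 2.2. Definitions and Assumptions

In logarithmic coordinates the derivative of $F$ is

$$A(x)=I+\big(x_j\partial_jg_i(x)\big)_{i,j}.$$

This matrix is also defined on the boundary. Let $A^n(x)=A(F^{n-1}x)\cdots A(x)$. For a linear map $B$ that is injective on $E$, let $B/E$ be the induced map $\mathbb R^d/E\to\mathbb R^d/BE$. The next assumption is the usual cone condition for partial hyperbolicity.

**Assumption 2.** There are $k\ge1$, $\ell\ge1$ and a compact set $\mathcal C\subset K\times\mathrm{Gr}_k$ such that:

(a) For each $x\in\operatorname{int}K$ there is an $E$ with $(x,E)\in\operatorname{int}\mathcal C$.

(b) If $(x,E)\in\mathcal C$, then $A(x)$ is injective on $E$ and $(F(x),A(x)E)\in\operatorname{int}\mathcal C$.

(c) If $(x,E)\in\mathcal C$ and $v\in E$ is a unit vector, then $\|A^\ell(x)v\|>\max\{1,\|A^\ell(x)/E\|\}$.

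We fix a large constant $L$ and a small constant $\rho$, as provided by Lemma 3.1.

**Definition 2.1.** A *disk* of radius $r\le\rho$ is a triple $D=(x,E,f)$ with the following properties. The point $x\in K$ is its center, $E\in\mathrm{Gr}_k$, and $f$ is a $C^1$ map from the closed ball $B_{2r}\subset E$ to $E^\perp$. We require that $f(0)=0$, $Df(0)=0$, and that $Df$ is $L$-Lipschitz. Finally, for each $v\in B_{2r}$, the point

$$x_0(v)=xe^{v+f(v)}$$

and the tangent plane to the graph of $f$ at $v$ form a pair in $\mathcal C$.

We identify $D$ with the set $x_0(B_{2r})$ when convenient. All its points have the same zero coordinates, and we call it *interior* if there are none. Lebesgue measure on $E$ is written $|\cdot|$ or $dv$, normalized by $|B_r|=1$. Let $m_D$ be the law of $x_0(v)$ for $v$ uniform on $B_r$.

Let $\mathcal D_r$ be the set of disks of radius $r$, and $\mathcal D=\mathcal D_\rho$. By the Arzelà–Ascoli theorem, $\mathcal D$ is compact in the $C^1$ topology. Hence the set $\mathcal H$ of mixtures $\int m_D\,\pi(dD)$, with $\pi$ a probability measure on $\mathcal D$, is convex and weakly compact.

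**Definition 2.2.** A *Gibbs $u$-state* is an $F$-invariant probability measure that is absolutely continuous with respect to some $H\in\mathcal H$.

This adapts the notion of [16] to our setting. For $p\in[0,\infty)^d$, let $\partial_pK=\bigcup_{i:p_i>0}K_i$ and define

$$P(p)=\limsup_{n\to\infty}\frac1n\log\sup_{D\in\mathcal D,\ D\subset\partial_pK}m_D\big(e^{-\langle p,S_ng\rangle}\big),\qquad \alpha=\min_i\ \sup\{p_i:P(p)<0\}.$$

We set $P(p)=-\infty$ if there is no such disk.

The last assumption is needed only for the exact exponent.

**Assumption 3.** The sets $K_i$ are pairwise disjoint. If $K_i\ne\emptyset$, the restriction of $F$ to the face $\{x_i=0\}$ is a diffeomorphism from a neighborhood of $K_i$ onto its image. Moreover, $\Lambda_i=\bigcap_nF^n(K_i)$ is a topologically mixing hyperbolic attractor of this restriction, with unstable dimension $k$.

For an invariant probability measure $\nu$ on $\Lambda_i$, let $h(\nu)$ be its entropy and $\chi(\nu)=\int\log|\det DF|_{E^u}|\,d\nu$. Let $\nu_i$ be the SRB measure of $\Lambda_i$. Define

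$$\kappa_i=\inf\left\{\frac{\chi(\nu)-h(\nu)}{-\nu(g_i)}:\ \nu\text{ invariant on }\Lambda_i,\ \nu(g_i)<0\right\},\qquad\kappa=\min_i\kappa_i,$$

with $\inf\emptyset=\infty$. Let $J=\{i:\kappa_i=\kappa\}$ and $K_*=\bigcup_{i\in J}K_i$.

**Definition 2.3.** $K_*$ is *accessible* if, for every interior disk $D$ of any radius, the closure of $\bigcup_nF^n(D)$ meets $K_*$.

### 2.3. Main results

**Theorem 2.1.** *Suppose that Assumptions 1 and 2 hold.*

*(a) If $\max_i\nu(g_i)>0$ for every Gibbs $u$-state $\nu$ with $\nu(\partial\Delta)=1$, then $\alpha>0$.*

*(b) If $0<\beta<\alpha$, then $\mathbf E_{\mu_N}\tau\ge N^\beta$ for large $N$, and $\mathbf P(\tau>N^\beta)\to1$ for every diffuse initial condition.*

*(c) If $\alpha>0$, then $\{\mu_N\}$ is tight in $\Delta^o$. Every limit point $\mu$ is a Gibbs $u$-state, and $\mu(x_i^{-\beta})<\infty$ for all $i$ and $0<\beta<\alpha$.*

**Theorem 2.2.** *Suppose that Assumptions 1–3 hold, and that $\nu_i(g_i)\neq0$ whenever $K_i\ne\emptyset$. Then $\alpha\ge\kappa$, and $\kappa>0$ if and only if all these rates $\nu_i(g_i)$ are positive. If in addition $\kappa<\infty$ and $K_*$ is accessible, then the following hold.*

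*(a) $F$ has no attractor contained in $K^o$.*

*(b) We have*

$$\lim_{N\to\infty}\frac{\log\mathbf E_{\mu_N}\tau}{\log N}=\kappa .$$

*For every diffuse initial condition, $\log\tau/\log N\to\kappa$ in probability and $\mathbf P(X_\tau\in\partial\Delta)\to1$.*

*(c) If $\kappa>0$, every limit point $\mu$ of $\{\mu_N\}$ satisfies $\mu(\min_ix_i\le\delta)=\delta^{\kappa+o(1)}$ as $\delta\to0$.*

Thus, for a single accessible face, there are three regimes. If the SRB invasion rate is negative, the extinction time is $N^{o(1)}$. If it is positive and some other invariant measure has a negative rate, the time is a nontrivial power of $N$. If it is positive and no rate is negative, the time exceeds every power.

The middle regime is robust. Let $T$ be a $C^2$ diffeomorphism with a mixing hyperbolic attractor $\Lambda\subset(0,\infty)^{d-1}$ of unstable dimension $k\ge1$ and SRB measure $\nu$. Such attractors exist for every $d\geq3$, starting with the Plykin attractor in the plane. Let $\phi<1$ be a $C^2$ function with $\nu(\phi)>0$ whose sum over some periodic orbit in $\Lambda$ is negative. Add one species with Ricker dynamics:

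$$F(z,y)=\big(T(z),\ ye^{\phi(z)-y}\big).\tag{2.1}$$

This defines $g$ for $z$ near $\Lambda$, and we extend it to $\Delta$ in any way.

**Theorem 2.3.** *There is a compact neighborhood $Q$ of $\Lambda$ such that the map (2.1), with $K=Q\times[0,1]$, satisfies all the hypotheses of Theorem 2.2, including accessibility, with $0<\kappa<\infty$. So does every model whose function $g$ is sufficiently $C^2$-close to this one near $K$. For (2.1) itself, the sequence $\mu_N$ converges.*

In the nearby models the last species may act on all the others.

For a concrete case, let $\Lambda$ be the solenoid over $\theta\mapsto2\theta$, and let $\phi=a-b\cos\theta$ with $0<a<b$ and $a+b<1$. By Section 6, $\kappa$ is the positive solution of

$$\lim_{n\to\infty}\frac1n\log\int_0^{2\pi}\exp\Big(\kappa b\sum_{j<n}\cos2^j\theta\Big)d\theta=\kappa a .$$

*Remark.* The results concern discrete generations and require uniform expansion. They do not cover the continuous time scaling of [5], or chaos with critical points such as that of the one-dimensional Ricker map. We determine the exponent but not a prefactor.

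## 3. Unstable disks

Assumptions 1 and 2 are in force in Sections 3–6.

An *$\eta$-perturbation* is a map $x\mapsto xe^{g(x)+u(x)}$ on $K^o$ such that $y\mapsto u(e^y)$ has $C^2$ norm at most $\eta$. Given a disk and a sequence of $\eta$-perturbations, we write the orbit of $x_0(v)$ as $x_j(v)=xe^{w_j(v)}$, where

$$w_0(v)=v+f(v),\qquad w_{j+1}=w_j+g(x_j)+u_{j+1}(x_j).$$

For disks in the boundary we use the same formulas with $u_j=0$. The $i$th coordinate of $x_j(v)$ is written $x_{j,i}(v)$.

The first lemma says that the image of a disk is made up of disks of radius $\rho$.

**Lemma 3.1.** *There are $L,\rho,\eta_0,C_1>0$ and $\gamma>1$ with the following property. Let $D\in\mathcal D_r$, apply any $\eta_0$-perturbations, and let $n\ge n(r):=\lceil C_1(1+\log(\rho/r))\rceil$. Then $B_{3r/2}$ is covered by finitely many sets $V\subset B_{2r}$, the cells at time $n$. No point lies in more than $C_1$ cells, and for each cell:*

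*(a) $\operatorname{diam}V\le r/10$, $|V|\ge e^{-C_1n}$, and $\operatorname{diam}w_j(V)\le C_1\gamma^{j-n}$ for $0\le j\le n$.*

*(b) There is $D_V\in\mathcal D$ containing $x_n(V)$ such that the law of $x_n(v)$, for $v$ uniform on $V$, lies between $C_1^{-1}m_{D_V}$ and $C_1m_{D_V}$.*

*Proof.* The map $w_j\mapsto w_{j+1}$ has derivative $A(x_j)+O(\eta_0)$ and a uniformly bounded second derivative. By compactness, for small $\eta_0$ the pairs $(x_j(v),\operatorname{Im}Dw_j(v))$ remain in $\mathcal C$. Also, Assumption 2(c) holds with a uniform margin for any $\ell$ consecutive perturbed steps. In particular, $j$ steps expand tangent vectors by at least $c\gamma^j$, for some $\gamma>1$.

By the curvature of an immersion we mean the Lipschitz constant of its tangent plane with respect to arc length. A linear map $B$ acts on $\mathrm{Gr}_k$ near $E$, and the derivative of this action has norm at most $\|B/E\|/\min_{v\in E,\|v\|=1}\|Bv\|$. So $\ell$ steps turn a curvature bound $b$ into $\vartheta b+C$, with $\vartheta<1$. The curvature of $w_j$ is therefore at most $C_0(1+L\vartheta^{j/\ell})$, with $C_0$ independent of $L$. Take $L=4C_0$. Then the curvature is bounded for all $j$, and is at most $L/2$ for large $j$.

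Choose $\rho\le1/10$ so small that $10L\rho\le1$ and the following holds. Around any point at intrinsic distance at least $20\rho$ from its boundary, an immersed manifold of curvature at most $L/2$ is a graph over the ball of radius $10\rho$ in its tangent plane, with $L$-Lipschitz derivative.

Give $B_{2r}$ the length metric $d_n$ induced by $w_n$. If $C_1$ is large, then $B_{3r/2}$ is at $d_n$-distance at least $20\rho$ from the boundary of $B_{2r}$. Take a maximal $\rho/2$-separated subset of $B_{3r/2}$ for $d_n$. For each point $z$ of this set, the graph around $w_n(z)$ over the ball of radius $2\rho$ defines a disk $D_V\in\mathcal D$ with center $x_n(z)$. Let $V$ be the neighborhood of $z$ that parametrizes the part over the ball of radius $\rho$.

The set $V$ lies between the $d_n$-balls about $z$ of radii $\rho/2$ and $2\rho$. This gives the covering property and the bounded multiplicity. Pulling back paths gives the diameter bounds. The bound on $|V|$ holds because the Jacobian of $w_n$ is at most $e^{Cn}$.

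Finally, the logarithm of the tangential Jacobian of one step is a Lipschitz function of the point and the tangent plane. By the curvature bound, its oscillation on $w_j(V)$ is at most $C\gamma^{j-n}$. These bounds are summable in $j$, which proves (b). ∎

Put $n_0=n(\rho)$. Note that each coordinate varies by at most a factor $e$ on a disk. Cells that meet $B_{r/2}$ lie in $B_r$, and cells that meet $B_r$ lie in $B_{3r/2}$. For $v$ uniform on $B_r$ and $n\ge n(r)$, the law $\sigma$ of $x_n(v)$ satisfies

$$C_1^{-2}\sum_{V\subset B_r}|V|\,m_{D_V}\ \le\ \sigma\ \le\ C_1\sum_V|V|\,m_{D_V}.\tag{3.1}$$

Consequently, with uniform constants,

$$cH'\le\sigma\le CH\quad\text{for some }H,H'\in\mathcal H.\tag{3.2}$$

Since $\mathcal H$ is compact and convex, each of the bounds in (3.2) is preserved by mixtures and weak limits.

Let $a_n(p)$ and $a_n^*(p)$ be the suprema, over $D\in\mathcal D$ with $D\subset\partial_pK$, of the integrals of $e^{-\langle p,w_n-w_0\rangle}$ over $B_\rho$ and $B_{3\rho/2}$ respectively. On these disks $w_n-w_0=S_ng(x_0)$, so $P(p)$ is the upper growth rate of $a_n(p)$. By Lemma 3.1(a), $w_m-w_0$ has bounded oscillation on each cell at time $m$. Summing over cells and using Lemma 3.1(b), we get

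$$a_{m+n}(p)\le C_p\,a_m^*(p)\,a_n(p)\quad(m\ge n_0),\qquad a^*_{n_0+n}(p)\le C_p\,a_n(p).\tag{3.3}$$

The constant $C_p$ is bounded for bounded $p$.

**Lemma 3.2.** *Under the hypothesis of Theorem 2.1(a), there is $q\in(0,\infty)^d$ with $P(q)<0$.*

*Proof.* We first show that the convex set $\mathcal G$ of Gibbs $u$-states carried by $\partial\Delta$ is compact. Let $\nu=\psi H$ be a Gibbs $u$-state. Let $\psi'$ be a continuous probability density for $H$ that is within $\varepsilon$ of $\psi$ in $L^1(H)$. By Lemma 3.1, the image of $\psi'm_D$ under $F^n$ is at most

$$C_1\sum_{V\cap B_\rho\ne\emptyset}|V|\Big(\sup_V\psi'\circ x_0\Big)m_{D_V}.$$

The cells shrink as $n\to\infty$, so this measure has mass at most $C_1^2m_D(\psi')+o(1)$, uniformly in $D$. Integrate over $D$, use the invariance of $\nu$, and let $n\to\infty$ and $\varepsilon\to0$. This gives $\nu\le C_1^2H''$ for some $H''\in\mathcal H$. The constant does not depend on $\nu$, so $\mathcal G$ is compact.

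By hypothesis, the compact convex set $\{\nu(g):\nu\in\mathcal G\}$ is disjoint from $(-\infty,0]^d$. Separating the two sets and perturbing the separating vector, we find $p\in(0,\infty)^d$ and $b>0$ with $\langle p,\nu(g)\rangle\ge2b$ on $\mathcal G$. We claim that

$$\varepsilon_m:=\sup_{D\in\mathcal D,\ D\subset\partial\Delta}\big|\{v\in B_{3\rho/2}:\langle p,S_mg(x_0(v))\rangle\le bm\}\big|\longrightarrow0 .$$

Otherwise there are such sets of measure at least some $\varepsilon>0$, along a sequence $m\to\infty$. Take $v$ uniform on such a set and $j$ uniform on $\{0,\dots,m-1\}$, and let $\nu$ be a limit point of the laws of $x_j(v)$. Then $\nu$ is invariant and carried by $\partial\Delta$. By Lemma 3.1, $\nu\le(C/\varepsilon)H$ for some $H\in\mathcal H$. So $\nu\in\mathcal G$ and $\langle p,\nu(g)\rangle\le b$, a contradiction.

For $q=sp/m$ we obtain $a_m^*(q)\le2^ke^{-sb}+\varepsilon_me^{Cs}$. Choose $s$ large and then $m$ large, so that $\|q\|\le1$ and $C_qa_m^*(q)\le1/2$. Now (3.3) gives $P(q)<0$. ∎

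The next lemma turns negative pressure on the boundary into a moment bound in the interior.

**Lemma 3.3.** *If $P(p)<0$, there are $\eta,c,C>0$ such that*

$$\int_{B_r}x_n(v)^{-p}\,dv\le C+Ce^{-cn}r^{-C}x^{-p}$$

*for all $n\ge0$ and $r\le\rho$, all interior $D\in\mathcal D_r$ with center $x$, and all $\eta$-perturbations.*

*Proof.* Write $W(x)=x^{-p}$, so that $W(x_m)/W(x_0)=e^{-\langle p,w_m-w_0\rangle}$. Fix $\varepsilon>0$. By (3.3) there is $m\ge n_0$ with $a_m^*(p)\le\varepsilon$. A sequence of disks in $\mathcal D$ on which $W\to\infty$ has all its limit points in $\partial_pK$. So by compactness there are $b$ and $\eta$ such that

$$\int_{B_{3\rho/2}}\frac{W(x_m)}{W(x_0)}\,dv\le2\varepsilon$$

for all $\eta$-perturbations and all interior $D\in\mathcal D$ that contain a point with $W\ge b$.

Let $\theta_n$ be the supremum, over interior $D\in\mathcal D$ and $\eta$-perturbations, of

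$$\int_{B_\rho}\frac{W(x_n)}{W(x_0)}\,\mathbf 1\{W(x_j)\ge b\text{ for }0\le j\le n\}\,dv .$$

The argument for (3.3) gives $\theta_{m+n}\le2\varepsilon C_p\theta_n$. Choosing $\varepsilon$ small, we get $\theta_n\le Ce^{-cn}$.

Now let $D\in\mathcal D_r$. The function $W$ changes by a bounded factor at each step, so $W(x_n)\le Cr^{-C}W(x)$ for $n\le n(r)$. Since $e^{cn(r)}\le Cr^{-C}$, the lemma holds for these $n$.

For $n>n(r)$, either $W(x_n)<b$, or there is a least $j\in[n(r),n]$ such that $W\ge b$ at all times $j,\dots,n$. If $j>n(r)$, then $W(x_j)\le Cb$. By (3.1) at time $j$, this value of $j$ contributes at most $Cb\,\theta_{n-j}$ to the integral. In the same way, $j=n(r)$ contributes at most $Cr^{-C}W(x)\theta_{n-n(r)}$. Summing over $j$ completes the proof. ∎

## 4. Comparison with random maps

Let $M_0\le M\le N^{1/2}$, where $M_0$ is a large constant, and put $R=M^{1/7}$. Constants in this section do not depend on $M$. Call $x\in K^o$ *large* if $NF_i(x)\ge M$ for all $i$.

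Fix a smooth nonincreasing function $\psi$ that equals $e^{-s/2}$ for $s\ge0$ and is constant for $s\le-1$. Put

$$\sigma_i(x)=M^{-1/2}\psi\big(\log(NF_i(x)/M)\big).$$

Then $\sigma_i=(NF_i)^{-1/2}$ at large states, and $\sigma_i\ge cN^{-1/2}$ on $K^o$. Define

$$Z_{n+1}=F(Z_n)\,e^{\sigma(Z_n)\xi_{n+1}},$$

where the $\xi_n$ are independent standard Gaussian vectors conditioned on $[-R,R]^d$. Given the $\xi_n$, this chain is driven by $CRM^{-1/2}$-perturbations, and $RM^{-1/2}\to0$ as $M\to\infty$.

We also smooth the lattice chain. Let $Y_0\in K^o$ satisfy $\lfloor NY_0\rfloor=NX_0$. For $n\ge1$ let $Y_n=X_n+U_n/N$, where the $U_n$ are independent and uniform on $[0,1)^d$. Then $Y$ is a Markov chain.

Call a step from a large state $Y_n$ *regular* if $Y_{n+1}=F(Y_n)e^{\sigma(Y_n)\xi}$ with $\xi\in[-R,R]^d$. After a regular step, $X_{n+1}$ and $Y_{n+1}$ belong to $K^o$ and have all coordinates at least $1/N$. Let $G_n$ be the event that the first $n$ steps start from large states and are regular. If $X_0\in K^o$, then $G_n\subset\{\tau>n\}$.

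**Lemma 4.1.** *With $\delta_M=Ce^{-cM^{2/7}}$ and $\varepsilon_M=CM^{-1/14}$, the following hold.*

*(a) A step from a large state is regular with probability at least $1-\delta_M$.*

*(b) Let $Z_0=Y_0$. The law of $(Y_0,\dots,Y_n)$ restricted to $G_n$ and the law of $(Z_0,\dots,Z_n)$ restricted to $\{Z_0,\dots,Z_{n-1}\text{ large}\}$ are within a factor $e^{n\varepsilon_M}$ of each other.*

*(c) If $Y_n\in K^o$ is not large, then $X_{n+1}\in\partial\Delta$ with conditional probability at least $e^{-M-C}$.*

*Proof.* Let $a=NF_i(Y_n)$. Since $F$ is locally Lipschitz, the Poisson mean is $m=NF_i(X_n)=a+O(1)$. This proves (c).

Suppose $a\ge M$. For $|\xi_i|\le R$, the number $s=ae^{\xi_i/\sqrt a}$ satisfies $\lfloor s\rfloor=m+\xi_i\sqrt m+O(R^2)$. Thus an irregular step requires a Poisson deviation of at least $R\sqrt m/2$ in some coordinate, and (a) follows from Chernoff's bound.

The density of $NY_{n+1,i}$ at $s$ is $e^{-m}m^{\lfloor s\rfloor}/\lfloor s\rfloor!$, and $ds/d\xi_i=s/\sqrt a$. By Stirling's formula, the density of $\xi_i$ on $[-R,R]$ is

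$$(2\pi)^{-1/2}\exp\big(-\xi_i^2/2+O(R^3M^{-1/2})\big).$$

The normalizing constant of the truncated Gaussian is absorbed in this error. Multiplying over coordinates and steps gives (b). ∎

**Lemma 4.2.** *Fix finitely many vectors $p$ with $P(p)<0$, and let $M_0$ be large enough. There is $C_2$ such that the following hold for these $p$, with $n_N=\lceil C_2\log N\rceil$.*

*(a) If $Z_0=x\in K^o$ and $\min_ix_i\ge1/N$, then the law of $Z_{n_N}$ satisfies (3.2) and $\mathbf EZ_{n_N}^{-p}\le C$, uniformly in $x$.*

*(b) If $Z_0$ has a fixed bounded density with compact support in $\Delta^o\cap\operatorname{int}K$, then $\sup_{n\geq0}\mathbf EZ_n^{-p}\le C$.*

*Proof.* For (a), choose $(x,E_0)\in\mathcal C$ and let $U$ be the uniform law on the ball of radius $1/N$ in $A(x)E_0$. Let $q_s$ be the law of $\log F(x)+\sigma(x)\xi$, for a standard Gaussian $\xi$, restricted to $\{\xi\in[-s,s]^d\}$. A translation of length at most $1/N$ moves $\xi$ by at most $CN^{-1/2}$. It therefore changes the Gaussian density by a bounded factor on $[-R-1,R+1]^d$. Hence

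$$c\,q_1*U\ \le\ \text{law}(\log Z_1)\ \le\ C\,q_{R+1}*U .$$

By Assumption 2(b), after normalization both convolutions describe mixtures of the measures $m_D$ of flat disks $D\in\mathcal D_{1/N}$. The centers of these disks have all coordinates at least $c/N$. Condition on $\xi_2,\xi_3,\dots$ and apply (3.2) and Lemma 3.3. The second term in Lemma 3.3 is at most $Ce^{-cn_N}N^{C}$, which is bounded when $C_2$ is large.

For (b), cover the support by finitely many small balls, on each of which one plane works in Assumption 2(a). This shows that the law of $Z_0$ is at most a constant times a mixture of the measures of flat disks of a fixed radius, contained in a compact subset of $\Delta^o$. Lemma 3.3 applies. ∎

## 5. Proof of Theorem 2.1

Part (a) follows from Lemma 3.2.

Now fix $0<\beta<\alpha$. For each $i$ choose $p^{(i)}$ with $P(p^{(i)})<0$ and $p^{(i)}_i>\beta$, and use these vectors in Lemma 4.2. On $K^o$ we have $x_i^{-\beta}\le Cx^{-p^{(i)}}$. So, at the times $j$ covered by either part of that lemma,

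$$\mathbf E\,Z_{j,i}^{-\beta}\le C,\qquad 1\le i\le d.\tag{5.1}$$

Write $n=n_N$.

**Proof of (b).** Take $M=N^\varepsilon$ with $\varepsilon>0$ small, so that $e^{n\varepsilon_M}\to1$. Let $Y_0=\zeta$. By approximation in total variation, we may assume that $\zeta$ has a density as in Lemma 4.2(b). Put $b_j=\mathbf P(G_j)$.

A state in $K^o$ that is not large has a coordinate at most $CM/N$. Let $\omega=CN^{-(1-\varepsilon)\beta}$. Lemma 4.1 and (5.1) give

$$b_j-b_{j+1}\le\omega\quad(j<n),\qquad b_j-b_{j+1}\le\omega\,b_{j-n}\quad(j\ge n).\tag{5.2}$$

The first bound uses Lemma 4.2(b). The second uses the Markov property at time $j-n$ and Lemma 4.2(a). In particular,

$$\mathbf P(\tau>j)\ge b_j\ge1-j\omega.\tag{5.3}$$

We claim that, for large $N$, $b_{j-n}\le2b_j$ for all $j\ge n$. Since $n\omega\to0$, this follows from (5.3) when $j\le2n$. Let $j>2n$ and suppose it holds for all smaller indices. Then (5.2) gives $b_{l+1}\ge(1-2\omega)b_l$ for $n\le l<j$. Thus $b_j\ge(1-2\omega)^nb_{j-n}\ge b_{j-n}/2$, which proves the claim.

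It follows that $\mathbf P(\tau>j)\ge\frac12(1-2\omega)^j$ for all $j$. Since $\lambda_N$ is the spectral radius of the killed transition matrix,

$$1-\lambda_N\le2\omega.\tag{5.4}$$

As $\beta<\alpha$ and $\varepsilon$ are arbitrary, (5.3) and (5.4) prove (b).

**Proof of (c).** Let $X_0=Y_0=Z_0$ have law $\mu_N$. By (5.4), $\lambda_N^n\to1$. We use the comparison twice.

First take $M=\sqrt{\log N}$. By Lemma 4.1(c),

$$\mathbf P(G_j,\ Y_j\text{ not large})\le e^{M+C}\,\mathbf P(\tau=j+1)\le e^{M+C}(1-\lambda_N).$$

Hence $\mathbf P(G_n^c)\le n\big(e^{M+C}(1-\lambda_N)+\delta_M\big)=o(1/\log N)$. Let $B=\{x:\min_ix_i\le N^{-1/3}\}$. Since $e^{n\varepsilon_M}=N^{o(1)}$, Lemma 4.1(b) and (5.1) give

$$\lambda_N^n\mu_N(B)\le\mathbf P(G_n^c)+N^{o(1)}\,\mathbf P\big(\min_iZ_{n,i}\le2N^{-1/3}\big)=o(1/\log N).$$

Now take $M=N^{1/2}$. If $G_j$ occurs and $Y_j$ is not large, then $\tau>j$ and $X_j\in B$. Therefore

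$$\mathbf P(G_n^c)\le n\big(\mu_N(B)+\delta_M\big)\to0 .$$

For this $M$ we also have $e^{n\varepsilon_M}\to1$. By Lemma 4.1(b), the total variation distance between the laws of $Y_n$ and $Z_n$ tends to zero. So does the distance between the law of $X_n$ and $\mu_N$, and $\|X_n-Y_n\|\le\sqrt d/N$. Thus $\mu_N$ and the law of $Z_n$ have the same weak limit points on $K$.

By Lemma 4.2(a), each limit point $\mu$ satisfies

$$cH'\le\mu\le CH,\qquad\mu(x_i^{-\beta})\le C,\tag{5.5}$$

for some $H,H'\in\mathcal H$. In particular $\mu(\partial\Delta)=0$, which gives tightness in $\Delta^o$. Finally, $\lambda_N\to1$, and $X_1-F(X_0)\to0$ in probability uniformly for $X_0\in K$. So $\mu$ is invariant, and it is a Gibbs $u$-state by (5.5). ∎

## 6. Proof of Theorem 2.2

We use three facts about a mixing hyperbolic attractor of a $C^2$ diffeomorphism.

**(H1)** [4] The entropy is upper semicontinuous on invariant measures. One has $h\le\chi$, with equality exactly at the SRB measure.

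**(H2)** [19] Stable manifolds foliate the basin. The holonomy along local stable manifolds between uniformly transverse disks is absolutely continuous, with Jacobian bounded above and below.

**(H3)** [15] For every local unstable manifold $W^u_\delta(z)$ and every continuous $\psi$,

$$\lim_{n\to\infty}\frac1n\log\int_{W^u_\delta(z)}e^{S_n\psi}\,d\mathrm{vol}=\max_\nu\{h(\nu)-\chi(\nu)+\nu(\psi)\}.$$

### 6.1. The pressure on a face

For $K_i\neq\emptyset$ let

$$\Pi_i(t)=\max_\nu\{h(\nu)-\chi(\nu)-t\,\nu(g_i)\},$$

the maximum being over invariant probability measures on $\Lambda_i$.

**Lemma 6.1.** *For $t>0$ and $s\in\{\rho/2,\rho\}$,*

$$\frac1n\log\int_{B_s}e^{-tS_ng_i(x_0(v))}dv\longrightarrow\Pi_i(t),$$

*uniformly over $D\in\mathcal D$ with $D\subset K_i$. In particular $P(te_i)=\Pi_i(t)$.*

*Proof.* On $K_i$ we have $A(x)e_i=e_i$. By Assumption 2(c), no plane of $\mathcal C$ over $K_i$ contains $e_i$. By compactness, deleting the $i$th coordinate is uniformly bi-Lipschitz on these planes. So $v\mapsto x_n(v)$ is an immersion into the face, and its tangent vectors grow exponentially under iteration. None of them is tangent to a stable manifold. As the dimensions are complementary, these immersions are uniformly transverse to the stable foliation.

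Fix $D$. After a bounded number of iterations its image is close to $\Lambda_i$. The image of $B_s$ is then covered by finitely many holonomy images of local unstable manifolds, and it contains one such image. Birkhoff sums of $g_i$ along two orbits in one local stable manifold differ by $O(1)$. So (H2) and (H3) give the limit for $D$.

The same unstable manifolds, slightly enlarged for the upper bound and slightly shrunk for the lower bound, work for all disks in $K_i$ near $D$. Compactness gives uniformity. ∎

**Lemma 6.2.** *We have $\Pi_i(t)>0$ for $t>\kappa_i$. If $\nu_i(g_i)<0$, then $\kappa_i=0$. If $\nu_i(g_i)>0$, then $\kappa_i>0$ and $\Pi_i(t)<0$ for $0<t<\kappa_i$.*

*Proof.* The first two statements follow from the definitions and (H1). Suppose $\nu_i(g_i)>0$. The compact set $\{\nu:\nu(g_i)\le0\}$ does not contain $\nu_i$, so $\chi-h$ is bounded below on it by a positive constant. Hence $\kappa_i>0$.

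Let $0<t<\kappa_i$. The quantity $h(\nu)-\chi(\nu)-t\nu(g_i)$ is negative for every $\nu$. If $\nu(g_i)<0$ this follows from the definition of $\kappa_i$, and otherwise from (H1). The maximum is attained, so $\Pi_i(t)<0$. ∎

These two lemmas show that $\alpha\ge\kappa$, and that $\kappa>0$ exactly when all the rates $\nu_i(g_i)$ are positive. From now on, assume that $\kappa<\infty$ and that $K_*$ is accessible.

### 6.2. Descent to the boundary

For $b>0$ let $\mathcal D^b$ be the compact set of disks in $\mathcal D$ whose center satisfies $x_j\ge b$ for all $j\notin J$.

**Lemma 6.3.** *Let $t>\kappa$ and $b>0$. There are $\eta,c,C>0$ such that*

$$\Big|\Big\{v\in B_\rho:\ \min_{n\le Cs}\ \min_i\,x_{n,i}(v)\le e^{-s}\Big\}\Big|\ge ce^{-ts}$$

*for all $s\ge1$, all interior $D\in\mathcal D^b$, and all $\eta$-perturbations.*

*Proof.* We first treat disks close to a face. Fix $i\in J$. The *depth* of an interior disk with center $x$ is $\delta(D)=-\log x_i$.

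Let $\Gamma$ be a large number. By Lemmas 6.1 and 6.2, there is $m\ge n_0$ such that $\int_{B_{\rho/2}}e^{-tS_mg_i(x_0(v))}dv\ge2\Gamma$ for all $D\in\mathcal D$ in $K_i$. By compactness there are $a,\eta>0$ such that

$$\int_{B_{\rho/2}}(x_{0,i}/x_{m,i})^t\,dv\ge\Gamma$$

for all $\eta$-perturbations and all interior $D\in\mathcal D$ with $\delta(D)\ge a$.

Take such a disk and consider the cells at time $m$ that meet $B_{\rho/2}$. Put $\delta_V=\delta(D_V)-\delta(D)$ and $q_V=C_1^{-2}|V|$. On $V$ we have $x_{0,i}/x_{m,i}\le e^{\delta_V+2}$, so

$$\sum_V|V|e^{t\delta_V}\ge e^{-2t}\Gamma .$$

The cells with $\delta_V<1$ contribute at most $2^kC_1e^t$. Hence $\Gamma$ can be chosen so that

$$\sum_{V:\ \delta_V\ge1}q_Ve^{t\delta_V}\ge1.\tag{6.1}$$

By (3.1), the law of $x_m$ dominates $\sum q_Vm_{D_V}$. Also $\delta_V\le C_3$, for a constant $C_3$ that depends on $m$.

Let $s'=s+1+C_3$. We prove the following by induction on $l\ge0$: if $\max\{a,s+1-l\}\le\delta(D)\le s'$, then for any $\eta$-perturbations,

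$$\big|\{v\in B_\rho:\ x_{n,i}(v)\le e^{-s}\text{ for some }n\le lm\}\big|\ge e^{-t(s'-\delta(D))}.$$

If $\delta(D)\ge s+1$, the left side equals $1$; this covers $l=0$. Otherwise the induction hypothesis applies to each $D_V$ with $\delta_V\ge1$. The left side is then at least $\sum_{\delta_V\ge1}q_Ve^{-t(s'-\delta(D)-\delta_V)}$, and (6.1) completes the induction. This proves the estimate of the lemma for all disks of depth at least $a$. We may take the same $a$ for all $i\in J$.

Now let $D\in\mathcal D^b$ be arbitrary. There are $n\ge n_0$, $v\in B_{\rho/4}$ and $i\in J$ with

$$\big(F^n(x_0(v))\big)_i<e^{-a-1}.$$

If $D$ lies in the boundary, this holds because $D\subset K_*$. If $D$ is interior, it follows from accessibility applied to the restriction of $D$ to radius $\rho/8$.

This inequality persists, at some point of $B_{\rho/2}$, for nearby disks and small perturbations. By compactness of $\mathcal D^b$, we can therefore take $n$ bounded and $\eta$ uniform. The cell at time $n$ that contains this point lies in $B_\rho$ and has measure bounded below, and its disk has depth at least $a$. Now (3.1) and the first part of the proof give the result. ∎

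### 6.3. Completing the proof

**Proof of (a).** An attractor in $K^o$ lies in $\operatorname{int}K$ and has a compact forward invariant neighborhood in $K^o$. By Assumption 2(a), this neighborhood contains a small disk. This contradicts accessibility.

**Proof of (b).** The lower bounds follow from Theorem 2.1(b) if $\kappa>0$, and are trivial if $\kappa=0$.

For the upper bounds, fix $t>\kappa$ and take $M=\sqrt{\log N}$. If $j\notin J$ then $\kappa_j>0$. So there is $t_0>0$ with $P(t_0e_j)<0$ for all $j\notin J$. Use these vectors in Lemma 4.2.

Let $Z_0=x\in K^o\cap\Delta_N$. The law of $Z_{n_N}$ dominates $c\int m_D\,\pi(dD)$, where $\pi$ is a probability measure on the interior disks of $\mathcal D$. The moment bound gives $\int m_D(x_j^{-t_0})\,\pi(dD)\le C$ for $j\notin J$. Hence $\pi(\mathcal D^b)\ge1/2$ for some $b>0$ independent of $x$ and $N$.

Apply Lemma 6.3 with $s=\log N$, conditionally on the noise after time $n_N$. With probability at least $cN^{-t}$, the chain $Z$ reaches a state that is not large within $C\log N$ steps. Split this event according to the first such time, and apply parts (b) and (c) of Lemma 4.1. We obtain

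$$\mathbf P_x(\tau\le C\log N)\ge cN^{-t}\,e^{-C\varepsilon_M\log N}\,e^{-M-C}=N^{-t-o(1)},$$

uniformly in $x$. By the Markov property, $\sup_x\mathbf E_x\tau\le N^{t+o(1)}$. Since $t>\kappa$ is arbitrary, this and Markov's inequality give both upper bounds. Finally, for $X_0\in K^o$,

$$\mathbf P(X_\tau\notin K)\le Ce^{-cN}\,\mathbf E\tau\to0,$$

so $X_\tau\in\partial\Delta$ with probability tending to one.

**Proof of (c).** The upper bound follows from Theorem 2.1(c) and Markov's inequality. For the lower bound, (5.5) shows as above that $\mu$ dominates a positive multiple of a mixture of interior disks in $\mathcal D^b$. Apply Lemma 6.3 to $F$ itself. Since $\mu$ is invariant, a union bound gives

$$(Cs+1)\,\mu\big(\min_ix_i\le e^{-s}\big)\ge ce^{-ts},\qquad s\geq 1,$$

for each $t>\kappa$. ∎

## 7. Proof of Theorem 2.3

### 7.1. Verification of the assumptions

We use logarithmic coordinates for $z$. Choose a compact neighborhood $Q$ of $\Lambda$, equal to the closure of its interior, with $T(Q)\subset\operatorname{int}Q$ and $\bigcap_nT^n(Q)=\Lambda$. Take it small enough to carry an adapted norm and a strictly invariant unstable cone field, whose vectors are expanded by a factor at least $\gamma_0>1$. Since $ye^{\phi(z)-y}\le e^{\phi(z)-1}<1$, Assumption 1 holds for $K=Q\times[0,1]$. Assumption 3 is clear, with $K_d$ the only nonempty face.

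For Assumption 2, note that

$$A(z,y)=\begin{pmatrix}DT(z)&0\\ D\phi(z)&1-y\end{pmatrix}.$$

Let the planes of $\mathcal C$ be the graphs of linear forms of norm at most $b$, defined on $k$-planes in the unstable cone of $T$. The image of such a graph is the graph of a form of norm at most $(C+b)/\gamma_0$. This is less than $b$ when $b$ is large, so parts (a) and (b) hold.

Vectors in these planes grow exponentially. The map $A^n/E$ is triangular: it multiplies the class of $e_d$ by $\prod_{j<n}(1-y_j)\le1$, and it contracts the remaining stable directions. Its norm is therefore at most $Cn$, and part (c) holds for large $\ell$.

On the face we have $g_d=\phi$. So $\kappa>0$ by Lemma 6.2, and $\kappa<\infty$ because of the periodic orbit. The $z$-projection of any disk is transverse to the stable foliation of $T$. It therefore meets the stable manifold of this periodic orbit, which is dense in the basin. Along the orbit of an intersection point, $y_n\le y_0e^{S_n\phi}\to0$. This proves accessibility.

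### 7.2. Nearby models

Let $g'$ be $C^2$-close to $g$ near $K$, and let $F'$ be its mean map. Assumptions 1 and 2 persist, with the same $K,\mathcal C,L,\rho$. Assumption 3 and the periodic orbit with negative invasion rate persist by structural stability. The conjugacy and the unstable Jacobian vary continuously, so by (H1) the SRB measure does too. Its invasion rate thus stays positive, and $0<\kappa<\infty$ for $F'$.

The map $F'$ is an $\eta$-perturbation of $F$. By Lemmas 3.1 and 6.3 for $F$, the images of any interior disk under $F'$ come arbitrarily close to $K_d$. So $K_d$ is accessible for $F'$.

### 7.3. Convergence of the QSD

Let $\mu$ and $\mu'$ be limit points of $\mu_N$ for the map (2.1). Almost every point of a disk transverse to the stable foliation is generic for $\nu$ [4, 19]. By (5.5) and invariance, both measures therefore have $z$-marginal $\nu$. They give no mass to $\{y=0\}$.

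Take $z$ with law $\nu$. Given $z$, take $y$ and $y'$ independently from the conditional laws of $\mu$ and $\mu'$. Since $T$ is invertible on $\Lambda$, the law of $(z,y,y')$ is invariant under the joint dynamics. In the coordinate $\log y$, the fiber map has derivative $1-y\in[0,1)$. So $|\log y-\log y'|$ strictly decreases unless it is zero, and invariance forces $y=y'$ almost surely. Hence $\mu=\mu'$. ∎
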